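\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\vcsp}{VCSP}
\DeclareMathOperator{\blp}{BLP}
\newcommand{\demo}{\hfill$\triangle$}

\begin{document}

\title{Piecewise Linear Homogeneous Valued CSPs\\ without Infinitesimals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A valued constraint satisfaction problem (VCSP) asks whether a sum of cost functions can be made at most a given threshold. Bodirsky, Mamino, and Viola showed that VCSPs for piecewise linear homogeneous cost functions over the rationals are in P if the cost functions have fully symmetric fractional polymorphisms of all arities. Most of their proof is spent on constructing a finite sample of the domain with the help of formal Laurent series. We give a short proof that stays in $\Q$. We tighten all strict inequalities by one rational factor, and then read off the sample from the vertices of a polytope. Only textbook facts about linear programming are assumed.
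\end{abstract}

\section{Introduction}

An instance of a \emph{valued constraint satisfaction problem (VCSP)} consists of a sum of cost functions and a threshold $u$, and the question is whether some assignment to the variables has cost at most $u$. Hard constraints are expressed by the cost $+\infty$. Over a finite domain the complexity is known for every finite set of cost functions~\cite{KKR,Bulatov,Zhuk}. In particular, the basic linear programming relaxation is exact precisely when there are fully symmetric fractional polymorphisms of all arities~\cite{TZ,KTZ}.

Bodirsky, Mamino, and Viola~\cite{BMV} carried this tractability result over to the domain $\Q$, for \emph{piecewise linear homogeneous (PLH)} cost functions. These are the functions with a first-order definition in $(\Q;<,1,(c\cdot)_{c\in\Q})$. Their main theorem (Theorem~\ref{thm:main} below) extends their earlier result on submodular PLH functions~\cite{BMV18}. The proof follows the \emph{sampling} method of Bodirsky, Macpherson, and Thapper~\cite{BMT}: compute a small finite set of values, the \emph{sample}, that suffices for the given instance, and solve a relaxation over that set. Viola and \v{Z}ivn\'y~\cite{VZ} later treated a stronger relaxation, taking an efficient sampling algorithm as a hypothesis.

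The difficulty lies in the sample, because costs may be unbounded and strict inequalities may prevent an infimum from being attained.

\begin{example}\label{ex:chain}
Consider the cost $x_n$ under the hard constraints $1<x_1<\dots<x_n$. A cost of at most $u$ is possible exactly when $u>1$. In that case $x_i=\bigl(\frac{N}{N-1}\bigr)^i$ is a solution for a suitable integer $N$ whose bit length is polynomial in $n$ and in the bit length of $u$. \demo
\end{example}

In~\cite{BMV} the sample is built in six lemmas. A first sample, for feasibility, lies in an ordered vector space with an infinitesimal. A second one, for optimisation, lies in the field of formal Laurent series. In both cases the variables are split by sign, the strict inequalities are relaxed, and a solution of the relaxed system is perturbed to make them strict again. Solutions are transferred to $\Q$ by the completeness of a first-order theory, and finally a rational number is substituted for the infinitesimal. We know of no other construction.

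In this article we tighten the strict inequalities instead of relaxing them, as Example~\ref{ex:chain} suggests. The usual bound on the size of solutions of linear systems provides a suitable $N$ in advance. Since the margin is multiplicative, every tightened inequality still has the form $\alpha x_i\le\beta x_j$, and there are still only boundedly many different coefficients. The vertices of the resulting polytope therefore have their coordinates in a set of polynomial size. This one argument deals with signs, strictness, unboundedness, feasibility, and the threshold together.

Several ingredients are inherited. The overall plan, the use of products of coefficients as sample points, and the propagation of values along tight constraints all come from~\cite{BMV18,BMV}, whose infinitesimal perturbation is multiplicative too. The description of vertices by a graph of tight constraints is folklore for systems with two variables per inequality, and removing strict inequalities by a bit-size bound is a standard device in linear programming. The rounding argument is that of Thapper and \v{Z}ivn\'y~\cite{TZ}, as adapted to infinite domains in~\cite{BMV}; we give it directly, without multiset structures or fractional homomorphisms. Our contribution is the proof of Theorem~\ref{thm:sample}. No result of~\cite{BMV18,BMV} is assumed.

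Sections~\ref{sec:vcsp} and~\ref{sec:cost} contain the definitions and a normal form. The sample is constructed in Section~\ref{sec:sample} and the relaxation is rounded in Section~\ref{sec:sym}. In Section~\ref{sec:main} we put the two together and recover the applications, including the maximal tractability of submodularity.

\section{Valued Constraint Satisfaction Problems}\label{sec:vcsp}

A \emph{cost function} is a map $f\colon\Q^r\to\Q\cup\{+\infty\}$. We identify a \emph{valued structure} $\Gamma$ over $\Q$ with finite signature with its finite set of cost functions.

\begin{definition}
An \emph{instance} $I$ of $\vcsp(\Gamma)$ has variables $x_1,\dots,x_n$, a threshold $u\in\Q\cup\{+\infty\}$, and an objective function
\[\phi(x_1,\dots,x_n)=\sum_{j=1}^m f_j(x^j),\]
where $f_j\in\Gamma$ and $x^j$ is a tuple of variables. A \emph{solution} is a point $a\in\Q^n$ such that $\phi(a)$ is finite and at most $u$. The problem is to decide whether a solution exists.
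\end{definition}

The case $u=+\infty$ is the feasibility problem; in that case conditions of the form ``$\le u$'' are omitted from the linear systems below. We write $|I|$ for the bit length of $I$, with $u$ in binary. The structure $\Gamma$ is fixed and is not part of the input.

We need three standard facts.

\begin{theorem}[see \cite{Schrijver}, Chapters 8, 10, and 13]\label{thm:lp}
The following hold for linear inequalities with rational coefficients.
\begin{enumerate}
\item[(a)] Solvability of a system of weak inequalities is decidable in polynomial time.
\item[(b)] A solvable system of weak and strict inequalities has a rational solution whose bit length is polynomial in that of the system.
\item[(c)] An affine function attains its minimum over a non-empty polytope at a vertex.
\end{enumerate}
\end{theorem}

Part (b) is usually stated for weak inequalities. To reduce to that case, substitute $x_i=z_i/z_0$, multiply by $z_0$, and add $z_0>0$. The system is now homogeneous, so replacing each inequality $h(z)>0$ by $h(z)\ge1$ preserves solvability.

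\section{Cost Functions over the Rationals}\label{sec:cost}

\begin{definition}
A cost function $f$ is \emph{piecewise linear homogeneous (PLH)} if its graph $\{(x,y)\mid y=f(x)<+\infty\}$ is first-order definable in $(\Q;<,1,(c\cdot)_{c\in\Q})$, where $c\cdot$ is multiplication by $c$. A valued structure is PLH if all its cost functions are.
\end{definition}

\emph{Throughout, $x_0$ stands for the constant $1$.} A \emph{term} is an expression $\alpha x_i$ with $\alpha\in\Q$ and $i\ge0$. An \emph{atom} is a formula $s<t$ or $s=t$, where $s$ and $t$ are terms. A \emph{piece} of $f$ is a pair $(S,t)$, consisting of a finite set of atoms and a term, such that $f(x)=t(x)$ for every $x$ that satisfies $S$. The following normal form is a routine case of Fourier--Motzkin elimination (cf.\ \cite[Section~3]{BMV}).

\begin{lemma}\label{lem:pieces}
Every PLH cost function has finitely many pieces that together cover all points where it is finite.
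\end{lemma}

\begin{proof}
Disjunctions of conjunctions of atoms are closed under Boolean operations, by trichotomy. They are also closed under $\exists y$. Indeed, in a conjunction we can rewrite every atom that depends on $y$ as $y=t$, $y<t$, or $t<y$, with $t$ free of $y$. If an equation $y=t$ occurs, substitute $t$ for $y$. Otherwise, replace the bounds on $y$ by the atoms $s<t$, for all lower bounds $s$ and upper bounds $t$.

So the graph of $f$ is defined by a disjunction of satisfiable conjunctions. Rewrite each of them as above, with $y$ the output variable. An equation $y=t$ must occur, since otherwise $f$ would take an open interval of values at some point. Substituting $t$ for $y$ in the other atoms gives a piece.
\end{proof}

For a PLH valued structure $\Gamma$ with finite signature we fix such pieces once and for all. After clearing denominators, the coefficients of all their atoms are integers of absolute value at most some constant $k\ge1$.

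\section{Efficient Sampling for PLH Valued Structures}\label{sec:sample}

This section is devoted to the following statement.

\begin{theorem}\label{thm:sample}
Let $\Gamma$ be a PLH valued structure with finite signature. From an instance $I$ of $\vcsp(\Gamma)$ with $n$ variables one can compute in polynomial time a finite set $D\subset\Q$ such that, if $I$ has a solution, then it has one in $D^n$.
\end{theorem}

We first describe the sample. For a finite set $K\subset\Q$, let $D(K,n)$ consist of $0$ and of all products of at most $n$ quotients $\alpha/\beta$ with $\alpha,\beta\in K\setminus\{0\}$. Such a product is determined by how often each quotient is used, so
\begin{equation}\label{eq:size}
|D(K,n)|\le 1+(n+1)^{|K|^2}.
\end{equation}

\begin{lemma}\label{lem:vertex}
Let $P\subseteq\Q^n$ be a polytope defined by finitely many inequalities $\alpha x_i\le\beta x_j$ with $\alpha,\beta\in K$ and $0\le i,j\le n$. Then every vertex $b$ of $P$ has all its coordinates in $D(K,n)$.
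\end{lemma}

\begin{proof}
Form a graph on $\{0,\dots,n\}$ by joining $i$ and $j$ whenever one of the defining inequalities $\alpha x_i\le\beta x_j$ satisfies $\alpha b_i=\beta b_j\ne0$. Let $R$ be the connected component of $0$. Every $i\in R$ is reached from $0$ along at most $n$ edges, and $b_0=1$, so $b_i\in D(K,n)$.

Let $b^\delta$ arise from $b$ by multiplying the coordinates outside $R$ by $1+\delta$. An inequality that is tight at $b$ remains tight at $b^\delta$, because either both sides are zero or both are multiplied by the same factor. The other inequalities remain true when $|\delta|$ is small. So for small $\delta>0$ the vertex $b$ is the midpoint of $b^\delta,b^{-\delta}\in P$. This forces $b^\delta=b$, that is, $b_i=0$ for all $i\notin R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Suppose that $I$ has a solution, and choose for each summand of $\phi$ a piece that covers it. Let $S$ be the set of all atoms of these pieces, written in the variables of $I$, and let $\ell$ be the sum of their terms. Then $\phi=\ell$ at every point that satisfies $S$.

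The linear system $S\cup\{\ell\le u\}$ is solvable, and its bit length is polynomial in $|I|$ whichever pieces were chosen. By Theorem~\ref{thm:lp}(b) it has a solution $a=(z_1/z_0,\dots,z_n/z_0)$, where the $z_i$ are integers with $z_0\ge1$ and $|z_0|,\dots,|z_n|\le 2^{p(|I|)}$. Here $p$ is a polynomial with non-negative integer coefficients that depends only on $\Gamma$. Put
\[N:=k\,2^{p(|I|)},\qquad K:=\{c,\ cN,\ c(N-1)\mid c\in\Z,\ |c|\le k\},\qquad D:=D(K,n).\]
The set $D$ depends only on $n$ and $|I|$. It can be listed in polynomial time, by~\eqref{eq:size}, since $|K|\le 6k+3$ and its elements have $O(n\log N)$ bits.

Consider an atom $s<t$ of $S$. We may assume that $t(a)>0$, because otherwise we can write the atom as $-t<-s$. The numbers $z_0s(a)<z_0t(a)$ are integers, and $1\le z_0t(a)\le N$. Hence $t(a)\ge 1/z_0\ge 1/N$ and $t(a)-s(a)\ge 1/z_0\ge t(a)/N$. In other words, $a$ satisfies
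\begin{equation}\label{eq:tight}
x_0\le Nt\qquad\text{and}\qquad Ns\le (N-1)t.
\end{equation}
Conversely, \eqref{eq:tight} implies $t>0$ and therefore $s<t$.

Now replace every strict atom of $S$ by~\eqref{eq:tight} and every equation by two weak inequalities, and add $\pm x_i\le Nx_0$ for $1\le i\le n$. This defines a polytope $P$ that contains $a$ and all of whose points satisfy $S$. Let $b$ be a vertex of $P$ that minimises $\ell$. Then $\phi(b)=\ell(b)\le\ell(a)\le u$, and $b\in D^n$ by Lemma~\ref{lem:vertex}.
\end{proof}

\begin{remark}
Our sample depends on the length of $u$, and this cannot be avoided. For $f(x)=x$ every threshold can be met in $\Q$, whereas over a finite domain the cost is bounded below. In~\cite[Definition~5.2 and Corollary~5.12]{BMV} one sample is required to serve all thresholds, so that statement needs to be amended in this respect. Theorem~\ref{thm:sample} is all that the main theorem requires.
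\end{remark}

\section{Fully Symmetric Fractional Polymorphisms}\label{sec:sym}

\begin{definition}
An $M$-ary \emph{fractional polymorphism} of $\Gamma$ is a finitely supported probability distribution $\omega$ on operations $g\colon\Q^M\to\Q$ such that
\begin{equation}\label{eq:fpol}
\sum_{g}\omega(g)\,f\bigl(g(t^1,\dots,t^M)\bigr)\le\frac1M\sum_{h=1}^M f(t^h)
\end{equation}
for every $f\in\Gamma$, of arity $r$ say, and all $t^1,\dots,t^M\in\Q^r$. Here $g$ ranges over the support of $\omega$ and acts coordinatewise. We call $\omega$ \emph{fully symmetric} if the value of each such $g$ depends only on the multiset of its arguments.
\end{definition}

For an instance $I$ and a finite set $D\subset\Q$, the \emph{basic linear programming relaxation} $\blp(I,D)$ is the following linear system. Its unknowns are a probability distribution $\mu_i$ on $D$ for each variable $x_i$, and a probability distribution $\lambda_j$ on the tuples $t$ over $D$ with $f_j(t)<+\infty$ for each summand $f_j(x^j)$. Its constraints are that
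\begin{itemize}
\item the $l$-th marginal of $\lambda_j$ is $\mu_i$ whenever the $l$-th entry of $x^j$ is $x_i$, and
\item $\sum_j\sum_t\lambda_j(t)f_j(t)\le u$.
\end{itemize}

\begin{lemma}[cf.\ \cite{TZ,BMV}]\label{lem:round}
Let $\Gamma$ have fully symmetric fractional polymorphisms of all arities. If $\blp(I,D)$ is solvable, then $I$ has a solution in $\Q^n$.
\end{lemma}

\begin{proof}
Take a rational solution $(\lambda,\mu)$, a common denominator $M\ge2$ of its entries, and a fully symmetric $M$-ary fractional polymorphism $\omega$. Let $A_i$ be the multiset that contains each $d\in D$ exactly $M\mu_i(d)$ times. Every $g$ in the support of $\omega$ gives an assignment $a^g:=(g(A_1),\dots,g(A_n))$.

Fix $j$, and let $t^1,\dots,t^M$ list each tuple $t$ exactly $M\lambda_j(t)$ times. If the $l$-th entry of $x^j$ is $x_i$, then the $l$-th entries of these tuples form the multiset $A_i$. So $a^g$ assigns to $x^j$ the tuple $g(t^1,\dots,t^M)$. Summing~\eqref{eq:fpol} over $j$ gives
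\[\sum_g\omega(g)\,\phi(a^g)\le\sum_j\sum_t\lambda_j(t)f_j(t).\]
The right-hand side is finite and at most $u$, so some $a^g$ is a solution.
\end{proof}

\section{Polynomial-Time PLH VCSPs}\label{sec:main}

\begin{theorem}[\cite{BMV}, Proposition 7.1]\label{thm:main}
Let $\Gamma$ be a PLH valued structure with finite signature that has fully symmetric fractional polymorphisms of all arities. Then $\vcsp(\Gamma)$ is in P.
\end{theorem}

\begin{proof}
Compute $D$ by Theorem~\ref{thm:sample}, and accept if and only if $\blp(I,D)$ is solvable. The arities are bounded and the values $f_j(t)$ can be read off from the pieces, so this system can be written down and tested in polynomial time. If $I$ has a solution, then it has one in $D^n$, and the corresponding point masses satisfy $\blp(I,D)$. The converse is Lemma~\ref{lem:round}.
\end{proof}

This completes the proof of the main theorem. The rest of the section derives consequences that are also stated in~\cite{BMV}.

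\begin{corollary}
For $\Gamma$ as in Theorem~\ref{thm:main}, one can compute $\inf\phi$ and decide whether it is attained in polynomial time.
\end{corollary}

\begin{proof}
The infimum of $\phi$ is the least of the infima of $\ell$ subject to $S$, over all choices of pieces with $S$ solvable. Making the inequalities of a solvable system weak does not change such an infimum. So $\inf\phi$, if finite, is the value of a linear program of polynomial size. Its numerator and denominator are thus bounded by a known integer $B$ of polynomial bit length~\cite[Chapter~10]{Schrijver}. The thresholds $+\infty$ and $-B-1$ detect the two infinite cases. Otherwise, binary search determines $\inf\phi$ with error less than $1/(2B^2)$, and continued fractions recover it exactly~\cite[Chapter~6]{Schrijver}. The threshold $\inf\phi$ then decides attainment.
\end{proof}

\subsection{Submodular PLH Valued Structures}

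Write $\wedge$ and $\vee$ for coordinatewise minimum and maximum. A cost function $f$ is \emph{submodular} if $f(a\wedge b)+f(a\vee b)\le f(a)+f(b)$ for all $a,b$.

\begin{corollary}\label{cor:sub}
The VCSP for finitely many submodular PLH cost functions is in P.
\end{corollary}

\begin{proof}
We use the classical uncrossing argument (cf.\ \cite{Lorentz}). Given $t^1,\dots,t^M$, replace $(t^h,t^{h+1})$ by $(t^h\wedge t^{h+1},t^h\vee t^{h+1})$ for $h=1,\dots,M-1$ in turn, and make $M-1$ such passes. No step increases $\sum_h f(t^h)$, and in each coordinate we have performed bubble sort. So the uniform distribution on the $M$ operations ``$h$-th smallest argument'' is a fully symmetric fractional polymorphism, and Theorem~\ref{thm:main} applies.
\end{proof}

Corollary~\ref{cor:sub} is best possible in the following sense. In~\cite{BMV} this is deduced from a finite-domain theorem of Cohen, Cooper, Jeavons, and Krokhin~\cite{CCJK}; we spell out a gadget reduction in their style.

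\begin{proposition}[Maximal tractability]
If a PLH cost function $f$ is not submodular, then $f$ together with three suitable submodular PLH cost functions has an NP-hard VCSP.
\end{proposition}

\begin{proof}
Choose $a,b$ with $f(a)+f(b)<f(a\wedge b)+f(a\vee b)$. Let $c$ map $(0,0)$, $(0,1)$, $(1,0)$, $(1,1)$ to $a\wedge b$, $a$, $b$, $a\vee b$, respectively. For a positive integer $W$ and $v,w\in\{0,1\}$ put
\[F(v,w):=\min_{v',w'\in\{0,1\}}\bigl(f(c(v',w'))+W|v-v'|+W|w-w'|\bigr).\]
This is finite because $f(a)$ is, and it tends to $f(c(v,w))$ as $W\to\infty$. Fix $W$ so that $\delta:=F(0,0)+F(1,1)-F(0,1)-F(1,0)>0$. Then
\[F(v,w)+F(w,v)-F(v,v)-F(w,w)=-\delta\,|v-w|.\]
By minimising over auxiliary variables, the left-hand side can be expressed with $f$ and the following functions: $W|v-v'|$ on $\{0,1\}^2$, the function $-F(v,v)$ on $\{0,1\}$, and the zero function on the graph of $c$. Each is taken to be $+\infty$ outside the indicated finite set, and so is PLH. All three are submodular, the last because the graph of $c$ is closed under $\wedge$ and $\vee$. Using one copy of this expression for each edge of a graph gives a reduction from the NP-hard problem \textsc{Max-Cut}~\cite{GJS}.
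\end{proof}

\subsection{Convex and Componentwise Monotone PLH Valued Structures}

\begin{corollary}
Let $\Gamma$ be a PLH valued structure with finite signature whose cost functions are all convex, all componentwise increasing, or all componentwise decreasing. Then $\vcsp(\Gamma)$ is in P.
\end{corollary}

\begin{proof}
For every $M$, the point mass at the $M$-ary arithmetic mean, minimum, or maximum, respectively, satisfies~\eqref{eq:fpol}. Apply Theorem~\ref{thm:main}.
\end{proof}

The maximum also covers the classical CSP for PLH relations preserved by $\max$, if we view relations as cost functions with values $0$ and $+\infty$.

\section{Conclusion and Outlook}

The tractability theorem of~\cite{BMV} rests on two facts. If an instance has a solution, then some solution is a vertex of a polytope defined by two-term inequalities with boundedly many different coefficients. Symmetric operations turn a solution of the relaxation into an assignment of no greater cost.

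The first fact uses no assumption on polymorphisms, so Theorem~\ref{thm:sample} can be combined with other relaxations. It does use homogeneity. Once constraints such as $y=x+1$ are allowed next to $y=2x$, a path of tight constraints can produce exponentially many values, as observed in~\cite{BMV}. The question raised there, whether all submodular piecewise linear VCSPs are in P, is therefore not settled by our argument.

\begin{thebibliography}{99}

\bibitem{BMT}
M.~Bodirsky, H.~D. Macpherson, and J.~Thapper.
Constraint satisfaction tractability from semi-lattice operations on infinite sets.
\emph{ACM Trans. Comput. Log.}, 14(4), 2013.

\bibitem{BMV18}
M.~Bodirsky, M.~Mamino, and C.~Viola.
Submodular functions and valued constraint satisfaction problems over infinite domains.
In \emph{Proc. CSL}, 2018. arXiv:1804.01710.

\bibitem{BMV}
M.~Bodirsky, M.~Mamino, and C.~Viola.
Piecewise linear valued CSPs solvable by linear programming relaxation.
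\emph{ACM Trans. Comput. Log.}, 23(1), 2022.
All numbering and comments refer to the preprint of December 2019, arXiv:1912.09298.

\bibitem{Bulatov}
A.~A. Bulatov.
A dichotomy theorem for nonuniform CSPs.
In \emph{Proc. FOCS}, pages 319--330, 2017.

\bibitem{CCJK}
D.~A. Cohen, M.~C. Cooper, P.~G. Jeavons, and A.~A. Krokhin.
The complexity of soft constraint satisfaction.
\emph{Artificial Intelligence}, 170(11):983--1016, 2006.

\bibitem{GJS}
M.~R. Garey, D.~S. Johnson, and L.~Stockmeyer.
Some simplified NP-complete graph problems.
\emph{Theoret. Comput. Sci.}, 1(3):237--267, 1976.

\bibitem{KKR}
V.~Kolmogorov, A.~Krokhin, and M.~Rol\'inek.
The complexity of general-valued CSPs.
In \emph{Proc. FOCS}, pages 1246--1258, 2015.

\bibitem{KTZ}
V.~Kolmogorov, J.~Thapper, and S.~\v{Z}ivn\'y.
The power of linear programming for general-valued CSPs.
\emph{SIAM J. Comput.}, 44(1):1--36, 2015.

\bibitem{Lorentz}
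G.~G. Lorentz.
An inequality for rearrangements.
\emph{Amer. Math. Monthly}, 60:176--179, 1953.

\bibitem{Schrijver}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}.
Wiley, 1986.

\bibitem{TZ}
J.~Thapper and S.~\v{Z}ivn\'y.
The power of linear programming for valued CSPs.
In \emph{Proc. FOCS}, 2012. arXiv:1204.1079.

\bibitem{VZ}
C.~Viola and S.~\v{Z}ivn\'y.
The combined basic LP and affine IP relaxation for promise VCSPs on infinite domains.
\emph{ACM Trans. Algorithms}, 17(3), 2021. arXiv:2007.01779.

\bibitem{Zhuk}
D.~Zhuk.
A proof of CSP dichotomy conjecture.
In \emph{Proc. FOCS}, pages 331--342, 2017.

\end{thebibliography}

\end{document}
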